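\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Treg}{\mathbb{T}^{N}_{\rm reg}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ex}{\operatorname{ex}}
\allowdisplaybreaks

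\title{The Torus Measure for Vector-Valued Jack Polynomials:\\ Explicit Formula and Exact Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be a partition of $N$ with $p\geq2$ columns and $\ell\geq2$ rows. Dunkl proved that the nonsymmetric Jack polynomials with values in the corresponding module of the symmetric group have a matrix orthogonality measure on the torus when $|\kappa|<1/(p+\ell-1)$. We determine this measure and its whole parameter range. A finite measure exists exactly for $-1/p\leq\kappa\leq1/\ell$, and it is absolutely continuous exactly in the interior of this interval. The density is $F^{*}DF$, where $F$ is a power series solution of a Knizhnik--Zamolodchikov system and $D$ is a diagonal matrix of products of gamma functions. All positive measures are given explicitly. They include singular ones, which occur only for rectangular $\tau$.
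\end{abstract}

\noindent\textit{Key words:} nonsymmetric Jack polynomials; matrix-valued measure; Knizhnik--Zamolodchikov equation; Dyson integral

\smallskip
\noindent\textit{Mathematics Subject Classification:} 33C52; 42B10; 20C30; 35F35

\section{Introduction}

The nonsymmetric Jack polynomials in $N$ variables are the joint eigenfunctions of the Cherednik--Dunkl operators, and they depend on a parameter $\kappa$. Let $\TT^{N}$ be the torus of points $x$ with $x_{j}=e^{\mathrm{i}\theta_{j}}$, and let $\dd m$ be its normalized Haar measure. For $\kappa>-1/N$ the polynomials are orthogonal for the probability measure
\begin{equation}\label{scalar}
\frac{\Gamma(1+\kappa)^{N}}{\Gamma(1+N\kappa)}\prod_{i<j}|x_{i}-x_{j}|^{2\kappa}\,\dd m(x);
\end{equation}
see Beerends and Opdam \cite{BO} and Opdam \cite{O}. The value of the constant is Dyson's integral. So in the scalar case one knows the weight, its normalization and its range of validity.

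Griffeth \cite{G} introduced Jack polynomials with values in an irreducible module $V_{\tau}$ of the symmetric group, and Dunkl and Luque \cite{D10,DL} developed their theory. Let $h$ be the largest hook-length of $\tau$. Using Bochner's theorem, Dunkl \cite{D16} proved that these polynomials have a positive matrix orthogonality measure on $\TT^{N}$ for $|\kappa|<1/h$. He conjectured that it has no singular part, and proved this in \cite{D17}. The density found there has the form $L^{*}HL$, where $L$ solves a Knizhnik--Zamolodchikov system and the constant matrix $H$ is specified indirectly, through commutation relations. To our knowledge explicit formulas have been available only for some two-dimensional modules (see \cite{D14}).

Two results on rational Cherednik algebras are closely related. Etingof and Stoica, with an appendix by Griffeth \cite{ES}, found all $\kappa$ for which the simple module with lowest weight $\tau$ is unitary. Shelley-Abrahamson \cite{SA} represented the Gaussian form by a matrix distribution on $\mathbb{R}^{N}$ which is holomorphic in the parameter, and locally integrable when the parameter is small.

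In this paper we obtain the analogue of \eqref{scalar} for every $\tau$, and we settle the existence question for every real $\kappa$. If $\tau$ has $p$ columns and $\ell$ rows then a finite, possibly indefinite, measure exists if and only if $-1/p\leq\kappa\leq1/\ell$. In the interior of the interval it equals $F^{*}DF\,\dd m$, where $F$ is the matrix version of $\prod_{i<j}(1-x_{j}/x_{i})^{\kappa}$ and $D$ is the matrix version of Dyson's constant. At both endpoints it has a singular part. The measure is positive on the unitarity set of \cite{ES}, and we give a formula for it at each point of that set, including the isolated points.

Section \ref{s2} has the definitions, the results we quote, and the statement of the main theorem. Section \ref{s3} uses a recurrence for the Fourier--Stieltjes coefficients to produce a holomorphic family of distributions. In Section \ref{s4} we show that these are measures on the closed interval. As in \cite{D17,SA} we start from small $\kappa$ and continue analytically; the main result of \cite{D17} is recovered and not assumed. Section \ref{s5} proves the factorization by letting the degree tend to infinity. This is Szeg\H{o}'s method, which Ruijsenaars \cite{R} and van Diejen \cite{vD} applied to scalar weights associated with root systems. Section \ref{s6} shows that the interval cannot be enlarged, and Section \ref{s7} treats the positive measures. Two technical proofs are placed in Appendix \ref{app}.

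\section{Vector-valued Jack polynomials and Hermitian forms}\label{s2}

\subsection{The module and the polynomials}

We follow the conventions of \cite{D16}. Fix a partition $\tau$ of $N$ with $p:=\tau_{1}\geq2$ columns and $\ell\geq2$ rows, so that $h=p+\ell-1$. Let $\cY$ be the set of reverse standard Young tableaux of shape $\tau$; their entries decrease along rows and columns. The content $c(i,T)$ is the column index minus the row index of the box of $T$ containing $i$. For a diagram $\nu$ let $\ct(\nu)$ be the sum of the contents of its boxes.

We normalize Young's basis, so that $\cY$ is an orthonormal basis of $V:=V_{\tau}$. Put
\[
\sigma_{ij}:=\tau((i,j)),\qquad \Omega_{i}:=\sum_{j>i}\sigma_{ij},\qquad\text{so that}\qquad \Omega_{i}T=c(i,T)T.
\]
Let $T_{1}$ be the tableau obtained by entering $N,N-1,\ldots,1$ row by row, and let $B_{a}$ be the set of entries in its row $a$. Then $\sigma_{ij}T_{1}=T_{1}$ for $i,j\in B_{a}$.

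Let $\cP_{\tau}$ and $\mathcal{L}_{\tau}$ be the spaces of $V$-valued polynomials and Laurent polynomials. The group $\cS_{N}$ acts by $wf(x)=\tau(w)f(xw)$, where $(xw)_{i}=x_{w(i)}$. The Dunkl and Cherednik--Dunkl operators are
\[
\cD_{i}f=\partial_{i}f+\kappa\sum_{j\neq i}\sigma_{ij}\frac{f(x)-f(x(i,j))}{x_{i}-x_{j}},\qquad
\cU_{i}=x_{i}\cD_{i}+1+\kappa\sum_{j>i}(i,j).
\]
The $\cU_{i}$ commute, and $\cU_{i}s_{i}=s_{i}\cU_{i+1}+\kappa$ for $s_{i}=(i,i+1)$.

For $\alpha\in\mathbb{N}_{0}^{N}$ let $\alpha^{+}$ be its nonincreasing rearrangement, and put $r_{\alpha}(i)=\#\{j\colon\alpha_{j}>\alpha_{i}\}+\#\{j\leq i\colon\alpha_{j}=\alpha_{i}\}$. Let $\prec$ be the dominance order. For $\alpha$, $\beta$ of equal degree write $\beta\lhd\alpha$ if $\beta^{+}\prec\alpha^{+}$, or if $\beta^{+}=\alpha^{+}$ and $\beta\prec\alpha$. The nonsymmetric Jack polynomials (NSJP's) are rational in $\kappa$ and satisfy
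\begin{gather*}
\zeta_{\alpha,T}=x^{\alpha}\tau(r_{\alpha}^{-1})T+\sum_{\beta\lhd\alpha}x^{\beta}v_{\beta}\quad(v_{\beta}\in V),\\
\cU_{i}\zeta_{\alpha,T}=\xi_{\alpha,T}(i)\zeta_{\alpha,T},\qquad \xi_{\alpha,T}(i)=\alpha_{i}+1+\kappa c(r_{\alpha}(i),T).
\end{gather*}
They form a basis of $\cP_{\tau}$ when $\kappa$ is irrational or $|\kappa|<1/h$. They are linked by the edges of the Yang--Baxter graph \cite{DL}, \cite[Section 2.3]{D16}.
\begin{itemize}
\item \emph{Jumps.} With $w_{0}=(1,2,\ldots,N)$ and $\Phi\alpha=(\alpha_{2},\ldots,\alpha_{N},\alpha_{1}+1)$ we have $\zeta_{\Phi\alpha,T}=x_{N}w_{0}^{-1}\zeta_{\alpha,T}$ and $r_{\Phi\alpha}=r_{\alpha}w_{0}$.
\item \emph{Steps.} Let $b=\kappa/(\xi_{\alpha,T}(i)-\xi_{\alpha,T}(i+1))$. Unless $b=\pm1$ identically, $s_{i}\zeta_{\alpha,T}-b\zeta_{\alpha,T}$ is the NSJP at the adjacent node, multiplied by $C$ or by $C(1-b^{2})$ with a constant $C\neq0$. The adjacent node is $(s_{i}\alpha,T)$ if $\alpha_{i}\neq\alpha_{i+1}$. Otherwise it is obtained by exchanging $r_{\alpha}(i)$ and $r_{\alpha}(i)+1$ in $T$.
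\end{itemize}

\subsection{The two forms}

\begin{Definition}
Let $\kappa$ be real. A sesquilinear form on $\mathcal{L}_{\tau}$ is \emph{invariant} if
\begin{gather*}
\langle u,v\rangle=u^{*}v\quad(u,v\in V),\qquad \langle wf,wg\rangle=\langle f,g\rangle\quad(w\in\cS_{N}),\\
\langle x_{i}f,x_{i}g\rangle=\langle f,g\rangle,\qquad \langle x_{i}\cD_{i}f,g\rangle=\langle f,x_{i}\cD_{i}g\rangle\qquad(1\leq i\leq N).
\end{gather*}
An \emph{orthogonality measure} is a matrix $\mu$ of finite complex Borel measures on $\TT^{N}$ such that $\int f^{*}\,\dd\mu\,g$ is an invariant form. It is \emph{positive} if its values are positive semidefinite.
\end{Definition}

These are the conditions used in \cite{D16,D17}. They make each $\cU_{i}$ symmetric, so NSJP's with different spectral vectors are orthogonal.

We quote three results. First, by \cite[Sections 3 and 4]{D16}, a positive orthogonality measure exists for $|\kappa|<1/h$. The NSJP's are mutually orthogonal for it, and for a partition $\lambda$
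\begin{equation}\label{norm}
\|\zeta_{\lambda,T}\|^{2}=\prod_{i<j}\prod_{n=1}^{\lambda_{i}-\lambda_{j}}\left(1-\frac{\kappa^{2}}{(n+\kappa(c(i,T)-c(j,T)))^{2}}\right).
\end{equation}
The other norms differ from these by factors $(1-b^{2})^{-1}$ coming from steps.

Second, there is the covariant form on $\cP_{\tau}$. It is polynomial in $\kappa$, equals $u^{*}v$ on $V$, and satisfies $\langle x_{i}f,g\rangle_{\rm cov}=\langle f,\cD_{i}g\rangle_{\rm cov}$. The NSJP's are orthogonal for it too. By \cite{G,D10} (see \cite[Section 3]{D16}), with $(t)_{n}$ the Pochhammer symbol,
\begin{equation}\label{cov}
\langle\zeta_{\alpha,T},\zeta_{\alpha,T}\rangle_{\rm cov}=\|\zeta_{\alpha,T}\|^{2}\prod_{i=1}^{N}(1+\kappa c(i,T))_{\alpha^{+}_{i}}.
\end{equation}

Third, let $q$ be the number of rows of $\tau$ of length $p$, and $q'$ the number of columns of length $\ell$. By \cite[Section 5.1 and Appendix]{ES}, where the parameter is $c=-\kappa$, the covariant form is positive semidefinite if and only if $\kappa$ belongs to
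\[
\Lambda_{\tau}:=\Big[-\frac1h,\frac1h\Big]\cup\Big\{-\frac1k\colon k\in\mathbb{N},\ h-q<k<h\Big\}\cup\Big\{\frac1k\colon k\in\mathbb{N},\ h-q'<k<h\Big\}.
\]

\subsection{The main theorem}

Abbreviate $\Gamma_{n}:=\Gamma(1+n\kappa)$. Let $D$ be the diagonal matrix with entries
\begin{equation}\label{DT}
D_{T}:=\prod_{i<j}\frac{\Gamma_{c(i,T)-c(j,T)}^{2}}{\Gamma_{c(i,T)-c(j,T)+1}\,\Gamma_{c(i,T)-c(j,T)-1}}.
\end{equation}
Let $F$ be the matrix power series in $z_{i}:=x_{i+1}/x_{i}$, $1\leq i<N$, which has constant term $I$ and solves
\begin{equation}\label{KZ}
x_{i}\partial_{i}F=\kappa F\sum_{j\neq i}\frac{x_{i}}{x_{i}-x_{j}}\sigma_{ij}-\kappa\Omega_{i}F,\qquad1\leq i\leq N.
\end{equation}
By Lemma \ref{frob} it is defined for $\kappa$ outside $\cN:=\{n/d\colon n\in\mathbb{Z}\setminus\{0\},\ 1\leq d<h\}$, and it continues analytically to $\Treg:=\{x\in\TT^{N}\colon x_{i}\neq x_{j}\text{ for }i\neq j\}$. Let $F_{T}$ be its row with index $T$. Finally set
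\[
\cY_{\kappa}:=\{T\in\cY\colon 1+\kappa(c(i,T)-c(j,T)\pm1)>0\text{ for all }i<j\text{ and both signs}\}.
\]

\begin{Theorem}\label{main}
Let $\kappa$ be real.
\begin{enumerate}
\item[$(1)$] An orthogonality measure $\mu$ exists if and only if $-1/p\leq\kappa\leq1/\ell$. It is unique.
\item[$(2)$] The measure is absolutely continuous if and only if $-1/p<\kappa<1/\ell$. In this case $\dd\mu=K\,\dd m$ with
\[
K(x)=F(x)^{*}DF(x),\qquad x\in\Treg.
\]
At the finitely many points of $\cN$ in this interval the right side has a removable singularity in $\kappa$.
\item[$(3)$] The measure is positive if and only if $\kappa\in\Lambda_{\tau}$. If $\kappa\in\Lambda_{\tau}$ and $-1/p<\kappa<1/\ell$ then $F_{T}$ is finite and $0<D_{T}<\infty$ for each $T\in\cY_{\kappa}$, and
\[
K(x)=\sum_{T\in\cY_{\kappa}}D_{T}F_{T}(x)^{*}F_{T}(x),\qquad\operatorname{rank}K(x)=\#\cY_{\kappa}.
\]
\item[$(4)$] The set $\Lambda_{\tau}$ contains $-1/p$ if and only if $\tau$ is a rectangle. In this case, at $\kappa=-1/p$,
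\begin{equation}\label{rect}
\int f^{*}\,\dd\mu\,g=\frac{\dim V}{N!\,\ell!}\sum_{w\in\cS_{N}}\int_{\TT^{\ell}}\overline{T_{1}^{*}(wf)(\iota y)}\;T_{1}^{*}(wg)(\iota y)\prod_{a<b}|y_{a}-y_{b}|^{2}\,\dd m(y),
\end{equation}
where $(\iota y)_{i}=y_{a}$ for $i\in B_{a}$. The transposed statement holds at $\kappa=1/\ell$.
\end{enumerate}
\end{Theorem}

Tensoring $V$ with the sign representation and replacing $\kappa$ by $-\kappa$ leaves $\kappa\sigma_{ij}$ unchanged. It therefore preserves the operators, the invariant forms, $F$ and $D$, while it transposes all diagrams and tableaux. We use this symmetry to restrict attention to negative $\kappa$ when convenient.

\section{Fourier--Stieltjes coefficients}\label{s3}

An invariant form defines a linear map $\pi\colon\mathcal{L}_{\tau}\to V$ by $u^{*}\pi(g)=\langle u,g\rangle$. This map determines the form, and it satisfies
\begin{equation}\label{pi}
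\pi(v)=v\quad(v\in V),\qquad\pi(wg)=\tau(w)\pi(g),\qquad\pi(x_{i}\cD_{i}g)=0.
\end{equation}
These conditions also make sense for complex $\kappa$. Write $\pi(x^{\gamma}v)=A_{-\gamma}v$, so that $\langle x^{\alpha}u,x^{\beta}v\rangle=u^{*}A_{\alpha-\beta}v$. Put $[\gamma]:=(1+\sum_{j}\gamma_{j}^{2})^{1/2}$ and
\[
\cE:=\{-n/c\colon n\geq1,\ 1\leq c<p\}\cup\{n/c\colon n\geq1,\ 1\leq c<\ell\}\qquad(n,c\in\mathbb{N}).
\]
The set $\cE$ is contained in $\cN$ and is disjoint from $[-1/p,1/\ell]$. The first part of the next proposition is essentially in \cite[Section 5]{D16}.

\begin{Proposition}\label{rec}
For $\kappa\in\mathbb{C}\setminus\cE$ there is exactly one map $\pi$ satisfying \eqref{pi}. The $A_{\gamma}$ are rational in $\kappa$, with poles only in $\cE$. For real $\kappa\notin\cE$ they define the unique invariant form. Furthermore:
\begin{enumerate}
\item[$(a)$] on each compact subset of $\mathbb{C}\setminus\cE$ there is an $M$ such that $\|A_{\gamma}\|\leq[\gamma]^{M}$ for all $\gamma$;
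\item[$(b)$] if $|\kappa|$ is small then $\|A_{\gamma}\|\leq[\gamma]^{-1/2}$ for all $\gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $g$ is homogeneous of degree $n$ then
\[
\sum_{i}x_{i}\cD_{i}g=ng+\kappa\ct(\tau)g-\kappa\sum_{i<j}(i,j)g .
\]
Applying $\pi$ gives $n\pi(g)=0$. Thus $A_{\gamma}=0$ unless $\sum_{j}\gamma_{j}=0$.

Suppose $\sum_{j}\gamma_{j}=0$ and $\gamma\neq0$. Choose $i$ with $\gamma_{i}$ maximal, so that $\gamma_{i}\geq1$. With $\varepsilon_{j}$ the unit vectors, the equation $\pi(x_{i}\cD_{i}(x^{\gamma}v))=0$ reads
\begin{equation}\label{recur}
A_{-\gamma}\Big(\gamma_{i}+\kappa\sum_{\gamma_{j}<\gamma_{i}}\sigma_{ij}\Big)=-\kappa\sum_{\gamma_{j}<\gamma_{i}}\ \sum_{l=1}^{\gamma_{i}-\gamma_{j}-1}A_{-\gamma+l(\varepsilon_{i}-\varepsilon_{j})}\sigma_{ij}.
\end{equation}
The sum on the left is conjugate to one of the $\Omega_{k}$, so the factor in parentheses is invertible for $\kappa\notin\cE$. The indices on the right have smaller Euclidean norm than $\gamma$. This proves uniqueness and defines rational functions $A_{\gamma}$.

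For $|\kappa|<1/h$ these functions are the coefficients of Dunkl's measure. Conditions \eqref{pi}, and the conditions for an invariant form, are rational identities in $\kappa$, so they persist off $\cE$. The bounds are proved in Appendix \ref{appbounds}.
\end{proof}

By (a), the series
\[
\cK_{\kappa}:=\sum_{\gamma}A_{\gamma}x^{\gamma}
\]
is a matrix distribution on $\TT^{N}$ which depends holomorphically on $\kappa\in\mathbb{C}\setminus\cE$. We have $\pi(g)=\int\cK_{\kappa}g\,\dd m$, and \eqref{pi} extends to smooth $g$. For real $\kappa\notin\cE$ an orthogonality measure exists if and only if $\cK_{\kappa}$ is a measure, and then the two are equal.

For irrational $\kappa$ the invariant form is nondegenerate by \eqref{norm}, and \eqref{cov} can be written as
\begin{equation}\label{R}
\langle f,g\rangle_{\rm cov}=\langle f,\cR g\rangle=\langle\cR f,g\rangle,\qquad\cR:=\prod_{i=1}^{N}\frac{\Gamma(\cU_{i})}{\Gamma_{c(i,T_{1})}},\qquad f,g\in\cP_{\tau}.
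\end{equation}
We use this to deal with the excluded values.

\begin{Proposition}\label{excl}
There is no invariant form when $\kappa\in\cE$.
\end{Proposition}

\begin{proof}
By symmetry take $\kappa_{0}=-n/c$ with $1\leq c<p$. Then $\prod_{i}\Gamma_{c(i,T_{1})}^{-1}$ vanishes at $\kappa_{0}$. Put
\[
E_{-}=\sum_{i}\cD_{i}=\sum_{i}\partial_{i},\qquad E_{+}=\sum_{i}x_{i}\cD_{i}x_{i},\qquad e_{1}=\sum_{i}x_{i}.
\]
Every invariant form satisfies $\langle E_{+}f,g\rangle=\langle f,E_{-}g\rangle$. For irrational $\kappa$, $T\in\cY$, and $g\in\cP_{\tau}$ of degree $d$,
\[
\langle E_{+}^{d}T,g\rangle=\langle T,E_{-}^{d}g\rangle_{\rm cov}=\langle e_{1}^{d}T,g\rangle_{\rm cov}=\langle\cR e_{1}^{d}T,g\rangle.
\]
Hence $E_{+}^{d}T=\cR e_{1}^{d}T$.

Now take $d=rN$ and $g=(x_{1}\cdots x_{N})^{r}T$. Then $E_{-}^{d}g=d!\,T$ and $\cU_{i}g=(r+1+\kappa c(i,T))g$. Choose $r$ so large that these eigenvalues are positive at $\kappa_{0}$. On the polynomials of degree $d$ let $\Pi$ be the product over $i$ of the Riesz projections of $\cU_{i}$ for small discs about $r+1+\kappa_{0}c(i,T)$. The gamma function is holomorphic on these discs. So $\Pi\cR$ extends holomorphically to $\kappa_{0}$ and vanishes there. Thus $\Pi E_{+}^{d}T=0$ at $\kappa_{0}$.

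At $\kappa_{0}$ the operator $\Pi$ is a real polynomial in the $\cU_{i}$, and $\Pi g=g$. An invariant form would therefore give $d!=\langle T,E_{-}^{d}g\rangle=\langle\Pi E_{+}^{d}T,g\rangle=0$.
\end{proof}

\section{The differential system and existence of the measure}\label{s4}

Let $g$ be smooth and supported in $\Treg$. In the equation $\pi(x_{i}\cD_{i}g)=0$ use
\[
\frac{x_{i}}{x_{i}-x_{j}}\,(i,j)g=(i,j)\Big(\frac{x_{j}}{x_{j}-x_{i}}\,g\Big)
\]
and the equivariance of $\pi$. The result is that on $\Treg$ the distribution $\cK_{\kappa}$ solves the system of \cite[Section 6]{D16},
\[
x_{i}\partial_{i}K=\kappa\sum_{j\neq i}\frac{x_{j}\sigma_{ij}K+x_{i}K\sigma_{ij}}{x_{i}-x_{j}}.
\]
This system prescribes all first derivatives. By Sobolev's lemma the restriction of $\cK_{\kappa}$ to $\Treg$ is thus a smooth function $K=K_{\kappa}(x)$, holomorphic in $\kappa\notin\cE$. Equivariance gives $K(xw)=\tau(w)^{-1}K(x)\tau(w)$.

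Let $|\cdot|$ denote the Hilbert--Schmidt norm. In the angular variables the system is
\begin{equation}\label{dK}
\dd K=\kappa\sum_{i<j}(\sigma_{ij}K+K\sigma_{ij})\,\dd\log|x_{i}-x_{j}|+O(|K|),
\end{equation}
where the last term stands for $\frac{\mathrm{i}\kappa}{2}\sum_{i<j}[K,\sigma_{ij}]\,\dd(\theta_{i}+\theta_{j})$.

\subsection{Behavior near a cluster}

Fix $y\in\TT^{N}$. Write $i\sim j$ if $y_{i}=y_{j}$, and call the equivalence classes \emph{blocks}. Near $y$ put $x_{i}=y_{i}e^{\mathrm{i}\phi_{i}}$. For $i$ in a block $B$ write $\phi_{i}=\eta_{B}+t_{i}$, where $t_{B}=(t_{i})_{i\in B}$ has sum zero. So $t_{B}$ ranges over a space of dimension $d_{B}:=\#B-1$. Let $U=\{|\eta|<r,\ |t_{B}|<r\text{ for all }B\}$, with $r$ so small that coordinates in different blocks never meet on $\overline{U}$.

Fix a block with $d_{B}\geq1$. For $x\in U\cap\Treg$ and $0<s\leq1$ let $x^{[s]}$ be the point obtained by replacing $t_{B}$ with $st_{B}$. Then \eqref{dK} gives
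\begin{equation}\label{dil}
s\frac{\dd}{\dd s}K(x^{[s]})=\kappa\,\mathcal{C}_{B}K(x^{[s]})+O\big(s|K(x^{[s]})|\big),\qquad\mathcal{C}_{B}X:=\sum_{\substack{i<j\\ i,j\in B}}(\sigma_{ij}X+X\sigma_{ij}).
\end{equation}
The operator $\mathcal{C}_{B}$ is Hermitian. By the branching rule its eigenvalues are $\ct(\nu)+\ct(\tilde\nu)$, where $\nu,\tilde\nu\subset\tau$ are diagrams with $\#B$ boxes. For such a diagram
\[
2\ct(\nu)=\sum_{a}\nu_{a}(\nu_{a}-2a+1)\leq\nu_{1}(\nu_{1}-1)+(\#B-\nu_{1})(\nu_{1}-3)\leq\nu_{1}d_{B}.
\]
Together with the transposed inequality this gives
\begin{equation}\label{ctb}
-\ell d_{B}\leq2\ct(\nu)\leq pd_{B},\qquad\text{with equality on the right only for }\nu=(p).
\end{equation}

Let $U_{B}:=U\cap\{|t_{B}|\geq r/2\}$. Summing over the dilations $s=1,\frac12,\frac14,\ldots$ shows that for $f\geq0$ and $\delta>0$
\begin{equation}\label{shell}
f(x^{[s]})\leq Cs^{\delta-d_{B}}|K(x)|\ \text{ for all }x,s\qquad\Longrightarrow\qquad\int_{U}f\,\dd m\leq\frac{C}{1-2^{-\delta}}\int_{U_{B}}|K|\,\dd m.
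\end{equation}
Every point of the compact set $\overline{U_{B}}$ has more blocks than $y$. This allows a descending induction on the number of blocks.

\begin{Lemma}\label{L1}
If $-1/p<\operatorname{Re}\kappa<1/\ell$ then every solution of a system of the form \eqref{dK} is integrable on $\TT^{N}$. The integrals $\int|K_{\kappa}|\,\dd m$ are bounded on compact subsets of this strip.
\end{Lemma}

\begin{proof}
By \eqref{ctb} we have $(\operatorname{Re}\kappa)\,\mathcal{C}_{B}\geq\delta-d_{B}$ for some $\delta>0$, uniformly on compact subsets of the strip. By \eqref{dil} and Gronwall's inequality $|K(x^{[s]})|\leq Cs^{\delta-d_{B}}|K(x)|$. Now \eqref{shell} and the induction give local integrability at every $y$, with uniform bounds. The induction starts at the points of $\Treg$.
\end{proof}

\begin{Proposition}\label{ac}
If $-1/p<\operatorname{Re}\kappa<1/\ell$ then $\cK_{\kappa}$ is the integrable function $K_{\kappa}$.
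\end{Proposition}

\begin{proof}
Let $\kappa$ be small and real, so that $\cK_{\kappa}$ is Dunkl's positive measure $\mu$. By bounded convergence and Proposition \ref{rec}(b),
\[
\mu(\{x\colon x_{i}=x_{j}\})=\lim_{n\to\infty}\frac1n\sum_{l=1}^{n}A_{l(\varepsilon_{i}-\varepsilon_{j})}=0.
\]
So $\mu$ is carried by $\Treg$, and $A_{\gamma}=\int x^{-\gamma}K_{\kappa}\,\dd m$. Both sides of this equation are holomorphic in the strip, the right side by Lemma \ref{L1} and Morera's theorem. Hence they agree throughout the strip.
\end{proof}

\subsection{The endpoints}

\begin{Proposition}\label{endpt}
The distributions $\cK_{-1/p}$ and $\cK_{1/\ell}$ are finite measures.
\end{Proposition}

\begin{proof}
The family $\cK_{\kappa}$ is continuous on $[-1/p,0]$. So it suffices to bound $\int|K_{\kappa}|\,\dd m$ uniformly for $-1/p<\kappa\leq0$. We do this near each $y$ by the same induction as before; the case $y\in\Treg$ is clear. Constants $C$ below do not depend on $\kappa$.

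Let $B$ be a block with $d_{B}\geq1$. If $\#B=p$ let $P_{B}$ be the orthogonal projection of $V$ onto the vectors fixed by all permutations of $B$. Otherwise let $P_{B}=0$. Put $Z=K-P_{B}KP_{B}$. By \eqref{ctb}, $\kappa\,\mathcal{C}_{B}\geq-d_{B}$ on all matrices. On the invariant subspace $\{X\colon P_{B}XP_{B}=0\}$, which contains $Z$, the eigenvalues of $\mathcal{C}_{B}$ are at most $pd_{B}-1$, so there $\kappa\,\mathcal{C}_{B}\geq1/p-d_{B}$. Thus \eqref{dil} gives first $|K(x^{[s]})|\leq Cs^{-d_{B}}|K(x)|$, and then
\[
\frac{\dd}{\dd s}\Big(s^{d_{B}-1/p}|Z(x^{[s]})|\Big)\geq-Cs^{-1/p}|K(x)|.
\]
Since $p\geq2$ it follows that $|Z(x^{[s]})|\leq Cs^{1/p-d_{B}}|K(x)|$. By \eqref{shell} and the inductive hypothesis $\int_{U}|Z|\,\dd m\leq C$. This finishes the proof at $y$ if some $P_{B}$ is zero.

It remains to treat the case where every block has size $1$ or $p$. Let $P$ be the product of the commuting projections $P_{B}$ for the blocks of size $p$. Then $\int_{U}|K-PKP|\,\dd m\leq C$. Put
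\[
W:=\prod_{i<j,\ i\sim j}|x_{i}-x_{j}|^{2\kappa},\qquad Q:=PKP/W.
\]
For $i\sim j$ we have $\sigma_{ij}P=P\sigma_{ij}=P$. So the singular terms in \eqref{dK} cancel, and $\dd Q=O(|K|/W)$.

Let $x(s)$ be the point with coordinates $s\phi$. Along this ray $|x_{i}-x_{j}|$ increases with $s$ for $i\sim j$. Also $\kappa\sigma_{ij}\geq\kappa$. Hence \eqref{dK} gives
\[
(|K|/W)(x(s))\leq C(|K|/W)(x),\qquad0<s\leq1.
\]
Therefore $Q(x(s))$ has a limit $Q_{0}$ as $s\to0$, and
\begin{equation}\label{Q0}
|PK(x)P-W(x)Q_{0}|\leq C|\phi|\,|K(x)|.
\end{equation}

The limit $Q_{0}$ does not depend on the ray. Indeed, suppose $x$ and $x'$ lie in the same component of $U\cap\Treg$, which is convex. The segment from $x(s)$ to $x'(s)$ has length $O(s)$, and $|K|/W$ is bounded on it independently of $s$. So the two limits agree. The stabilizer of $y$ permutes the components transitively, and $Q(xw)=Q(x)$ for $w$ in the stabilizer.

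Let $\chi\geq0$ be smooth, positive at $y$, and supported in $\{|\phi|<\varrho\}\subset U$. Put $J=\int\chi|K|\,\dd m$, which is finite by Lemma \ref{L1}. Using \eqref{Q0} twice,
\[
J\leq C+|Q_{0}|\int\chi W\,\dd m+C\varrho J,\qquad|Q_{0}|\int\chi W\,\dd m\leq\Big|\int\chi K\,\dd m\Big|+C\varrho J.
\]
The constants multiplying $\varrho$ do not depend on $\chi$. Fix $\varrho$ so that $2C\varrho\leq\frac12$. By Proposition \ref{ac}, $\int\chi K\,\dd m$ is the value of $\cK_{\kappa}$ on $\chi$, which is bounded in $\kappa$. Hence $J$ is bounded.
\end{proof}

\section{Factorization of the weight}\label{s5}

Put
\[
M_{i}:=\sum_{j>i}\frac{x_{j}}{x_{i}-x_{j}}\sigma_{ij}+\sum_{j<i}\frac{x_{i}}{x_{i}-x_{j}}\sigma_{ij}.
\]
This is a power series in $z$ with no constant term. The system \eqref{KZ} and the system for the inverse matrix $G$ are
\begin{equation}\label{FG}
x_{i}\partial_{i}F=\kappa[F,\Omega_{i}]+\kappa FM_{i},\qquad x_{i}\partial_{i}G=\kappa[G,\Omega_{i}]-\kappa M_{i}G.
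\end{equation}
Let $G_{T}$ denote the column $GT$.

\begin{Lemma}\label{frob}
For $\kappa\in\mathbb{C}\setminus\cN$ each system in \eqref{FG} has a unique power series solution with constant term $I$, and $FG=I$. The solutions continue holomorphically in $(z,\kappa)$ to all points with $\kappa\notin\cN$, $|z_{i}|\leq1$, and $x_{i}\neq x_{j}$ for $i\neq j$.

Suppose $\kappa_{0}(c(\cdot,T)-c(\cdot,T'))\notin\mathbb{Z}^{N}$ for all $T'\neq T$. Then $F_{T}$ and $G_{T}$ are also holomorphic at $\kappa=\kappa_{0}$.
\end{Lemma}

\begin{proof}
Consider the $(T,T')$ entry of the coefficient of $x^{\gamma}$, $\gamma\neq0$. Equation number $i$ expresses its product with
\[
\gamma_{i}+\kappa(c(i,T)-c(i,T'))
\]
in terms of coefficients of lower degree in $z$. These come from the same row in the case of $F$, and from the same column in the case of $G$. If $\kappa\notin\cN$ the displayed factor is nonzero whenever $\gamma_{i}\neq0$. This gives uniqueness and rational dependence on $\kappa$. It also shows that the coefficients of $F_{T}$ and $G_{T}$ are regular at $\kappa_{0}$.

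A formal solution $G$ for small real $\kappa$ is constructed in the proof of Theorem \ref{fact}, without use of this lemma. By rationality it exists for all $\kappa\notin\cN$, and $F=G^{-1}$ solves the first system.

On the line $s\mapsto sz$ the systems become ordinary differential equations with a singularity of the first kind at $s=0$ and no other singularity on $[0,1]$. Formal power series solutions of such equations converge \cite[Chapter 4]{CL}, and the majorant proof is locally uniform in the parameters $(z,\kappa)$. Continuation along $[0,1]$ finishes the proof.
\end{proof}

\begin{Theorem}\label{fact}
For $\kappa\in\mathbb{C}\setminus\cN$ and $x\in\Treg$ we have $K_{\kappa}(x)=F(x;\overline{\kappa})^{*}DF(x;\kappa)$.
\end{Theorem}

\begin{proof}
Both sides are holomorphic in $\kappa$, so we may take $\kappa$ small and real. Then $K\,\dd m$ is Dunkl's positive measure. Since $K_{0}=I$, the matrix $K$ is invertible at a chosen point of each component of $\Treg$, and hence everywhere by Liouville's formula. The inverse $K^{-1}$ satisfies \eqref{dK} with $-\kappa$ in place of $\kappa$, so it is integrable by Lemma \ref{L1}. By the Cauchy--Schwarz inequality, convergence in $L^{2}(K\,\dd m)$ implies convergence in $L^{1}(\dd m)$.

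For a partition $\lambda$ let $E_{\lambda}$ be the matrix with columns $E_{\lambda,T}=x^{-\lambda}\zeta_{\lambda,T}$. By triangularity it is a polynomial in $z$ with constant term $I$. Write $\lambda\to\infty$ when $\lambda_{N}$ and all $\lambda_{i}-\lambda_{i+1}$ tend to infinity. By \eqref{norm} and Euler's product for the gamma function, $\|\zeta_{\lambda,T}\|^{2}\to D_{T}$.

If $\nu$ is a partition and $\beta\lhd\lambda$ then $\beta+\nu\lhd\lambda+\nu$. So $x^{\nu}\zeta_{\lambda,T}-\zeta_{\lambda+\nu,T}$ is a combination of NSJP's with indices $\lhd\,\lambda+\nu$, and it is orthogonal to $\zeta_{\lambda+\nu,T}$. Since multiplication by a monomial is an isometry,
\[
\|E_{\lambda,T}-E_{\lambda+\nu,T}\|^{2}=\|\zeta_{\lambda,T}\|^{2}-\|\zeta_{\lambda+\nu,T}\|^{2}.
\]
Comparing both $E_{\lambda}$ and $E_{\nu}$ with $E_{\lambda+\nu}$ shows that the family is Cauchy as $\lambda\to\infty$. Let $\widetilde{G}$ be its limit in $L^{2}(K\,\dd m)$, and so in $L^{1}(\dd m)$.

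For fixed $\gamma\in\mathbb{Z}^{N}$ and large $\lambda$,
\[
\langle E_{\lambda,T},x^{\gamma}E_{\lambda+\gamma,T'}\rangle=\langle\zeta_{\lambda,T},\zeta_{\lambda+\gamma,T'}\rangle=\delta_{\gamma,0}\,\delta_{T,T'}\|\zeta_{\lambda,T}\|^{2}.
\]
In the limit this gives all Fourier coefficients of the integrable function $\widetilde{G}^{*}K\widetilde{G}$. Hence $\widetilde{G}^{*}K\widetilde{G}=D$ almost everywhere.

It remains to identify $\widetilde{G}$. Its Fourier series is a power series in $z$ with constant term $I$. Dividing the eigenvalue equation for $\cU_{i}$ by $x^{\lambda}$ gives
\[
x_{i}\partial_{i}E_{\lambda}-\kappa[E_{\lambda},\Omega_{i}]+\kappa M_{i}E_{\lambda}=\kappa\sum_{j\neq i}\frac{x_{\max(i,j)}}{x_{i}-x_{j}}\Big(\frac{x_{j}}{x_{i}}\Big)^{\lambda_{i}-\lambda_{j}}\sigma_{ij}E_{\lambda}(x(i,j)).
\]
Multiply by $\prod_{j\neq i}(x_{i}-x_{j})$ and take a fixed Fourier coefficient. The right side tends to zero, by the $L^{1}$ convergence and the Riemann--Lebesgue lemma. So the Fourier series of $\widetilde{G}$ is a formal solution of the second system in \eqref{FG}, that is, it is $G$.

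As $s\to1^{-}$ the Abel means $G(sz)$ tend to $\widetilde{G}$ in $L^{1}$, and they tend to $G$ pointwise on $\Treg$. Thus $G^{*}KG=D$ on $\Treg$, as required.
\end{proof}

\begin{Corollary}
Suppose $-1/p<\kappa<1/\ell$ and $\kappa\notin\cN$. Then
\[
\int_{\TT^{N}}F^{*}DF\,\dd m=I,\qquad\det K(x)=\prod_{T\in\cY}D_{T}\prod_{i<j}|x_{i}-x_{j}|^{2\kappa\operatorname{tr}\sigma_{12}}.
\]
\end{Corollary}

\begin{proof}
The first formula is $A_{0}=I$. For the second, \eqref{FG} gives $x_{i}\partial_{i}\log\det F=\kappa\operatorname{tr}M_{i}$, so $\det F=\prod_{i<j}(1-x_{j}/x_{i})^{\kappa\operatorname{tr}\sigma_{12}}$.
\end{proof}

The first formula is a matrix form of Dyson's integral. For a single row of length $n$ the product \eqref{DT} telescopes to
\begin{equation}\label{dyson}
\prod_{d=1}^{n-1}\Big(\frac{\Gamma_{d}^{2}}{\Gamma_{d+1}\Gamma_{d-1}}\Big)^{n-d}=\frac{\Gamma_{1}^{n}}{\Gamma_{n}},
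\end{equation}
which is the constant in \eqref{scalar}.

\section{Sharpness of the interval}\label{s6}

We now isolate the most singular part of $\cK_{\kappa}$. Fix $y\in\TT^{N}$ whose blocks are the rows $B_{1},\ldots,B_{\ell}$ of $T_{1}$, and use the notation of Section \ref{s4}.

\begin{Lemma}\label{gvec}
There is a $V$-valued function $g(x;\kappa)$, holomorphic for $x$ near $y$ and $\operatorname{Re}\kappa<0$, such that for small $\kappa<0$ and $x\in\Treg$ near $y$
\[
g^{*}Kg=D_{T_{1}}\prod_{i<j,\ i\sim j}|x_{i}-x_{j}|^{2\kappa}.
\]
\end{Lemma}

\begin{proof}
Put $n_{i}=\ell-a$ for $i\in B_{a}$, and $\Omega=\sum_{i}n_{i}\Omega_{i}$. The eigenvalue of $\Omega$ on $T$ is $\sum_{a<\ell}\ct(\nu^{a})$, where $\nu^{a}$ is the subdiagram of $T$ occupied by $B_{1}\cup\cdots\cup B_{a}$. Each $\nu^{a}$ is dominated by $(\tau_{1},\ldots,\tau_{a})$, and $\ct$ increases with dominance. So the largest eigenvalue $\omega$ is attained at $T_{1}$.

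Let $x(s):=(s^{n_{i}}x_{i})_{i}$. By \eqref{FG}, the function $u(s)=G_{T_{1}}(x(s))$ solves
\begin{equation}\label{ode}
s\frac{\dd u}{\dd s}=\kappa(\omega-\Omega)u+\kappa\sum_{i<j,\ i\not\sim j}(n_{j}-n_{i})\frac{x_{j}(s)}{x_{i}(s)-x_{j}(s)}\sigma_{ij}u.
\end{equation}
The pairs $i\sim j$ have dropped out. So for $x$ in a small complex neighborhood of $y$, the sum is holomorphic near $0\leq s\leq1$, and it vanishes at $s=0$. If $\operatorname{Re}\kappa<0$ then $n-\kappa(\omega-\Omega)$ is invertible for all $n\geq1$. Therefore \eqref{ode} has a unique solution which is holomorphic at $s=0$ with value $T_{1}$ there. This solution is holomorphic in $(x,\kappa)$. Let $g$ be its value at $s=1$.

Now take $\kappa<0$ small, and $x$ near $y$ with all $|z_{i}|<1$. The vector $u(0)$ is the restriction of $G_{T_{1}}$ to the set where $z_{i}=0$ whenever $i\not\sim i+1$. It solves the $T_{1}$ column of \eqref{FG} with only the terms $j\sim i$ kept in $M_{i}$. Put
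\[
\Psi=\prod_{i<j,\ i\sim j}(1-x_{j}/x_{i})^{\kappa}.
\]
Since $\sigma_{ij}T_{1}=T_{1}$ for $i\sim j$, the series $\Psi^{-1}T_{1}$ solves the same system and has the same constant term. Hence $u(0)=\Psi^{-1}T_{1}$ and $g=\Psi G_{T_{1}}$. Let $x$ tend to a point of $\Treg$ and use $G^{*}KG=D$.
\end{proof}

\begin{Proposition}\label{sharp}
If $\kappa<-1/p$ and $\kappa\notin\cE$ then $\cK_{\kappa}$ is not a measure. The measure $\cK_{-1/p}$ is not absolutely continuous.
\end{Proposition}

\begin{proof}
Let $\mathcal{H}=\{\operatorname{Re}\kappa<0\}\setminus\cE$, a connected open set. Call a function a \emph{unit} if it is holomorphic and has no zeros on $\mathcal{H}$. Each $\Gamma_{n}$ with $n\leq p-1$ is a unit. If $i<j$ lie in different rows of $T_{1}$ then $c(i,T_{1})-c(j,T_{1})\leq p-2$. So by \eqref{dyson}, $D_{T_{1}}$ is a unit times $\prod_{a}\Gamma_{\tau_{a}}^{-1}$.

For a block $B_{a}$ of size $n=\tau_{a}\geq2$ put $\delta_{a}=(n-1)(1+n\kappa)$ and $\Delta(t)=\prod_{i<j}(t_{i}-t_{j})$. Mehta's integral \cite{M}, taken over the hyperplane of vectors $t$ with sum zero, is
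\[
\int e^{-|t|^{2}/2}|\Delta(t)|^{2\kappa}\,\dd t=(2\pi)^{(n-1)/2}\prod_{b=1}^{n}\frac{\Gamma_{b}}{\Gamma_{1}}.
\]
Using polar coordinates we deduce, for $\psi\in C_{c}^{\infty}(\mathbb{R})$ and small $\kappa<0$,
\[
\int\psi(|t|^{2})|\Delta(t)|^{2\kappa}\,\dd t=(\text{unit})\cdot\Gamma_{n}\,I_{\psi}(\delta_{a}/2),\qquad I_{\psi}(s):=\frac{1}{\Gamma(s)}\int_{0}^{\infty}\psi(v)v^{s-1}\,\dd v.
\]
The function $I_{\psi}$ is entire, and $I_{\psi}(-j)=(-1)^{j}\psi^{(j)}(0)$ for $j\in\mathbb{N}_{0}$. So for every real $s$ there are functions $\psi$ of arbitrarily small support near $0$ with $I_{\psi}(s)\neq0$.

Take functions $\chi(\eta)$ and $\psi_{a}$ with small supports near $0$ and with $\int\chi\neq0$. For $0<\varrho\leq1$ put
\[
\Theta_{\varrho}=\chi(\eta)\,\psi_{1}\big(|t_{B_{1}}|^{2}/\varrho^{2}\big)\prod_{a>1,\ \tau_{a}\geq2}\psi_{a}\big(|t_{B_{a}}|^{2}\big)\prod_{i<j,\ i\sim j}\Big(\frac{|\phi_{i}-\phi_{j}|}{|x_{i}-x_{j}|}\Big)^{2\kappa}.
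\]
This function is smooth and is entire in $\kappa$. For small $\kappa<0$, Proposition \ref{ac} and Lemma \ref{gvec} give
\begin{equation}\label{test}
\int g(x;\overline{\kappa})^{*}\,\cK_{\kappa}\,g(x;\kappa)\,\Theta_{\varrho}\,\dd m=(\text{unit})\cdot\varrho^{\delta_{1}}\prod_{\tau_{a}\geq2}I_{\psi_{a}}(\delta_{a}/2).
\end{equation}
The factors $\Gamma_{\tau_{a}}$ have canceled, and the unit does not depend on $\varrho$. Both sides are holomorphic on $\mathcal{H}$, so \eqref{test} holds throughout $\mathcal{H}$.

Given a real $\kappa\in\mathcal{H}$, choose the $\psi_{a}$ so that the right side of \eqref{test} is nonzero. The test functions remain uniformly bounded as $\varrho\to0$. If $\kappa<-1/p$ then $\delta_{1}<0$, so \eqref{test} is unbounded and $\cK_{\kappa}$ is not a measure. If $\kappa=-1/p$ then $\delta_{1}=0$, so \eqref{test} is a nonzero constant. Since the supports shrink to a subset of the null set $\{t_{B_{1}}=0\}$, the measure is not absolutely continuous.
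\end{proof}

Parts (1) and (2) of Theorem \ref{main} now follow from Propositions \ref{rec}, \ref{excl}, \ref{ac}, \ref{endpt}, \ref{sharp} and Theorem \ref{fact}, together with the symmetry $\kappa\mapsto-\kappa$.

\section{The positive measures}\label{s7}

\begin{Proposition}\label{posit}
For $-1/p\leq\kappa\leq1/\ell$ the orthogonality measure is positive if and only if $\kappa\in\Lambda_{\tau}$.
\end{Proposition}

\begin{proof}
On this interval all eigenvalues $\xi_{\alpha,T}(i)$ of $\cU_{i}$ on $\cP_{\tau}$ are positive. So $\cR$ is defined and continuous in $\kappa$, and \eqref{R} holds throughout the interval. By the holomorphic functional calculus $\cR$ has an invertible square root which, in each degree, is a real polynomial in the $\cU_{i}$. Thus
\[
\langle f,g\rangle_{\rm cov}=\langle\cR^{1/2}f,\cR^{1/2}g\rangle,
\]
and one form is positive semidefinite on $\cP_{\tau}$ exactly when the other is. Multiplication by $x_{1}\cdots x_{N}$ is an isometry, and Laurent polynomials are uniformly dense in the continuous functions. So semidefiniteness of $\langle\cdot,\cdot\rangle$ on $\cP_{\tau}$ is equivalent to positivity of $\mu$. Now apply the theorem of \cite{ES}.
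\end{proof}

Since $h-q+1=p+\ell-q\geq p$, and likewise $h-q'+1\geq\ell$, the set $\Lambda_{\tau}$ lies in $[-1/p,1/\ell]$. It contains $-1/p$ exactly when $q=\ell$, that is, when $\tau$ is a rectangle.

\subsection{The absolutely continuous case}

For $|\kappa|<1/h$ we have $\cY_{\kappa}=\cY$, and the formula in Theorem \ref{main}(3) is Theorem \ref{fact}. By symmetry it remains to consider $\kappa=-1/k\in\Lambda_{\tau}$ with $p<k\leq h$. Here
\[
\cY_{\kappa}=\{T\colon c(i,T)-c(j,T)\leq k-2\text{ for all }i<j\}.
\]

\begin{Lemma}\label{rank}
For these $\kappa$ and every $x\in\Treg$ we have $\operatorname{rank}K(x)\leq\#\cY_{\kappa}$.
\end{Lemma}

The proof is in Appendix \ref{apprank}.

\begin{proof}[Proof of Theorem \ref{main}$(3)$]
Let $T\in\cY_{\kappa}$. All gamma functions in \eqref{DT} have positive arguments, so $0<D_{T}<\infty$.

We claim that no $T'\neq T$ has content vector congruent to that of $T$ modulo $k$. Suppose otherwise, and let $i$ be the largest entry placed differently in the two tableaux. The entries greater than $i$ fill a common diagram $\nu$, say with $n\geq1$ rows. The two positions of $i$ are different boxes that can be added to $\nu$. So their contents are distinct, congruent modulo $k$, and at least $-n$. One of these boxes therefore has content at least $k-n$, and its entry in $T$ is at most $i$. But $\nu$ has a box of content $1-n$, whose entry exceeds $i$. This contradicts $T\in\cY_{\kappa}$.

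By Lemma \ref{frob}, $F_{T}$ and $G_{T}$ are regular at $\kappa$. Passing to the limit in $KG=F^{*}D$ and $FG=I$ gives
\[
KG_{T}=D_{T}F_{T}^{*},\qquad F_{T}G_{T'}=\delta_{T,T'},\qquad T,T'\in\cY_{\kappa}.
\]
Fix $x\in\Treg$ and let $V'$ be the span of these $G_{T}(x)$. It has dimension $\#\cY_{\kappa}$, and $K(x)$ is positive definite on it. By Lemma \ref{rank}, $V=V'\oplus\ker K(x)$.

The matrices $K$ and $\sum_{T\in\cY_{\kappa}}D_{T}F_{T}^{*}F_{T}$ agree on $V'$. They also agree on $\ker K$, because $D_{T}F_{T}=G_{T}^{*}K$. Hence they are equal.
\end{proof}

\begin{Example}
Let $\tau=(2,1)$. The measure exists for $|\kappa|\leq\frac12$, is absolutely continuous for $|\kappa|<\frac12$, and is positive for $|\kappa|\leq\frac13$. At $\kappa=-\frac13$ the set $\cY_{\kappa}$ consists of the tableau $T$ with content vector $(-1,1,0)$. Put $v_{1}=T$, $v_{2}=\sigma_{12}T$, $v_{3}=\sigma_{13}T$, and $a(x)=\sum_{i}x_{i}v_{i}^{*}$. Substitution in \eqref{KZ} shows that $F_{T}=x_{1}^{-1}\prod_{i<j}(1-x_{j}/x_{i})^{-1/3}a(x)$. Therefore
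\[
K(x)=\tfrac29\,\Gamma\big(\tfrac23\big)^{3}\prod_{i<j}|x_{i}-x_{j}|^{-2/3}\,a(x)^{*}a(x).
\]
\end{Example}

\subsection{The singular case}

\begin{proof}[Proof of Theorem \ref{main}$(4)$]
Let $\tau=(p^{\ell})$ and $\kappa=-1/p$. Write $v=T_{1}$ and $W(y)=\prod_{a<b}|y_{a}-y_{b}|^{2}$. The right side of \eqref{rect} is given by a positive matrix measure, and the associated map is
\[
\pi(g)=\frac{\dim V}{N!\,\ell!}\sum_{w}\tau(w)^{-1}v\int_{\TT^{\ell}}v^{*}(wg)(\iota y)\,W(y)\,\dd m(y).
\]
By Proposition \ref{rec} it suffices to check \eqref{pi}. Equivariance is clear. The normalization follows from Schur's lemma and $\int W\,\dd m=\ell!$.

For $k\notin B_{b}$ the vector $v+\sum_{j\in B_{b}}\sigma_{kj}v$ is fixed by all permutations of $B_{b}\cup\{k\}$. This set has $p+1>\tau_{1}$ elements, so the vector is zero:
\begin{equation}\label{garnir}
\sum_{j\in B_{b}}\sigma_{kj}v=-v.
\end{equation}

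Let $k\in B_{a}$ and $f\in\mathcal{L}_{\tau}$. For $j\in B_{a}$ we have $v^{*}\sigma_{kj}=v^{*}$, and the divided difference in $\cD_{k}f$ becomes $(\partial_{k}-\partial_{j})f$ at $\iota y$. Since $\kappa=-1/p$, these terms and $\partial_{k}$ add up to $\frac1p\sum_{j\in B_{a}}\partial_{j}$. Using \eqref{garnir} for the other terms,
\[
p\,v^{*}(x_{k}\cD_{k}f)(\iota y)=\Big(y_{a}\frac{\partial}{\partial y_{a}}+\sum_{b\neq a}\frac{y_{a}}{y_{a}-y_{b}}\Big)v^{*}f(\iota y)+\sum_{b\neq a}\sum_{j\in B_{b}}\frac{y_{a}}{y_{a}-y_{b}}\,v^{*}((k,j)f)(\iota y).
\]

Since $w\,x_{i}\cD_{i}=x_{w(i)}\cD_{w(i)}w$, we insert this formula in $\pi(x_{i}\cD_{i}g)$ with $k=w(i)$ and $f=wg$. In the double sum replace $w$ by $(k,j)w$. This exchanges the roles of $k$ and $j$, and of $a$ and $b$. By \eqref{garnir} the double sum then contributes, for each $w$,
\[
\tau(w)^{-1}\sum_{b\neq a}\sum_{j\in B_{b}}\sigma_{kj}v\,\frac{y_{b}}{y_{b}-y_{a}}\,v^{*}(wg)(\iota y)=\tau(w)^{-1}v\sum_{b\neq a}\frac{y_{b}}{y_{a}-y_{b}}\,v^{*}(wg)(\iota y).
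\]
All terms are integrable, because $W$ cancels the poles. Finally
\[
y_{a}\frac{\partial}{\partial y_{a}}\log W=\sum_{b\neq a}\frac{y_{a}+y_{b}}{y_{a}-y_{b}}.
\]
So the integrand belonging to $w$ is a constant vector times $y_{a}\frac{\partial}{\partial y_{a}}\big(v^{*}(wg)(\iota y)W(y)\big)$. Its integral is zero.
\end{proof}

This completes the proof of Theorem \ref{main}. When $\tau$ is not a rectangle the two endpoint measures are indefinite. We have described them as weak-$*$ limits of $F^{*}DF\,\dd m$, and have not given a closed formula for their singular parts.

\appendix
\section{Appendix}\label{app}

\subsection{Bounds for the coefficients}\label{appbounds}

We prove (a) and (b) of Proposition \ref{rec}. Let $\kappa$ lie in a compact subset of $\mathbb{C}\setminus\cE$, and put $R=[\gamma]$. In \eqref{recur} the entry $\gamma_{i}$ is at least a constant times $R$, because it is maximal and $\sum_{j}\gamma_{j}=0$. So the inverse of the factor in parentheses has norm at most $C/R$.

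Fix $j$. Put $n=\gamma_{i}-\gamma_{j}\leq2R$ and $R_{l}=[\gamma-l(\varepsilon_{i}-\varepsilon_{j})]$. Then
\[
R_{l}^{2}=R^{2}-2l(n-l)\geq1+\tfrac12(n-2l)^{2}.
\]
Starting from $A_{0}=I$, the bound $\|A_{\gamma}\|\leq[\gamma]^{M}$ follows by induction on $[\gamma]$ provided that always
\[
CN|\kappa|\,S_{M}\leq1,\qquad\text{where}\quad S_{M}:=\frac1R\sum_{l=1}^{n-1}\Big(\frac{R_{l}}{R}\Big)^{M}.
\]
For $M>0$ we have $(R_{l}/R)^{M}\leq\exp(-Ml(n-l)/R^{2})$. Hence
\[
S_{M}\leq\frac1R\min\Big(n,\ 2\sum_{l\geq1}e^{-Mln/(2R^{2})}\Big)\leq\min\Big(\frac nR,\frac{4R}{Mn}\Big)\leq\frac{2}{\sqrt{M}}.
\]
Taking $M$ large gives (a). For $M=-\frac12$ the lower bound on $R_{l}$ gives $\sum_{l}R_{l}^{-1/2}\leq C\sqrt{n}$. So $S_{-1/2}$ is bounded by an absolute constant, which gives (b).

\subsection{The rank of the weight}\label{apprank}

We prove Lemma \ref{rank}. The argument is Cherednik's intertwiner technique, as used by Suzuki \cite{S} and by Griffeth in the appendix to \cite{ES} to find bases of the unitary modules. We need only an upper bound for their dimensions.

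Let $\kappa=-1/k\in\Lambda_{\tau}$ with $p<k\leq h$. The invariant form is positive semidefinite. Let $\mathcal{M}$ be the quotient of $\cP_{\tau}$ by the null vectors. The group $\cS_{N}$ and the $x_{i}$ act on $\mathcal{M}$.

Consider a node $(\alpha,T)$ and a box $\mathsf{u}$ of $\tau$, with content $c(\mathsf{u})$. Let $\pos(\mathsf{u})$ be the index $i$ for which $r_{\alpha}(i)$ is the entry of $T$ in $\mathsf{u}$. Put
\[
\ex(\mathsf{u})=\alpha_{\pos(\mathsf{u})},\qquad X(\mathsf{u})=\pos(\mathsf{u})-N\ex(\mathsf{u}).
\]
Then $\xi_{\alpha,T}(\pos(\mathsf{u}))=\ex(\mathsf{u})+1+\kappa c(\mathsf{u})$. Call the node \emph{good} if $\zeta_{\alpha,T}$ has no pole at $\kappa$, has nonzero norm there, and
\begin{equation}\label{good}
X(\mathsf{u})+N>X(\mathsf{v})\qquad\text{whenever}\quad c(\mathsf{u})-c(\mathsf{v})=k-1.
\end{equation}

We show that the NSJP's at good nodes span $\mathcal{M}$. The nodes with $\alpha=0$ are good. A jump preserves the norm and lowers every $X(\mathsf{u})$ by $1$, so it preserves goodness.

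Next let $\zeta=\zeta_{\alpha,T}$ belong to a good node. The relation $\cU_{i}s_{i}=s_{i}\cU_{i+1}+\kappa$ gives
\[
(\xi_{\alpha,T}(i)-\xi_{\alpha,T}(i+1))\langle\zeta,s_{i}\zeta\rangle=\kappa\|\zeta\|^{2}\neq0.
\]
So the step coefficient $b$ is finite, and $\|s_{i}\zeta-b\zeta\|^{2}=(1-b^{2})\|\zeta\|^{2}$. If $b^{2}=1$ then $s_{i}\zeta=b\zeta$ in $\mathcal{M}$.

If $b^{2}\neq1$ then the NSJP at the adjacent node is a finite nonzero multiple of $s_{i}\zeta-b\zeta$. It is thus regular and has nonzero norm. The step exchanges the values $i$ and $i+1$ of $\pos$, and leaves $\ex$ unchanged. The numbers $X(\mathsf{u})$ are distinct modulo $N$. So \eqref{good} can be destroyed only if
\[
\pos(\mathsf{u})=i+1,\qquad\pos(\mathsf{v})=i,\qquad\ex(\mathsf{u})=\ex(\mathsf{v})+1.
\]
In that case $\xi_{\alpha,T}(i)-\xi_{\alpha,T}(i+1)=-1-\kappa(k-1)=\kappa$, so $b=1$, which was excluded. Hence the adjacent node is good.

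The span of the good NSJP's in $\mathcal{M}$ therefore contains $V$ and is stable under all $s_{i}$ and under $x_{N}w_{0}^{-1}$. So it is all of $\mathcal{M}$.

Now suppose $(\alpha,T)$ is good and any two parts of $\alpha$ differ by at least $2$. Condition \eqref{good} implies $\ex(\mathsf{u})\leq\ex(\mathsf{v})+1$, hence $\ex(\mathsf{u})<\ex(\mathsf{v})$. So the entry of $T$ in $\mathsf{u}$ exceeds the entry in $\mathsf{v}$. This says that $c(i,T)-c(j,T)\neq k-1$ for all $i<j$. The contents of the entries greater than $i$ form an interval of integers containing $0$, and $c(i,T)-k+1\leq0$. Therefore $c(i,T)-c(j,T)\leq k-2$ for all $i<j$, that is, $T\in\cY_{\kappa}$.

Let $\cP_{n}$ be the space of scalar polynomials homogeneous of degree $n$, and let $\mathcal{M}_{n}$ be the image of $\cP_{n}\otimes V$ in $\mathcal{M}$. Only $O(n^{N-2})$ multi-indices of degree $n$ have two parts that differ by less than $2$. Hence
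\[
\dim\mathcal{M}_{n}\leq(\#\cY_{\kappa}+o(1))\dim\cP_{n}.
\]
On the other hand, fix $x\in\Treg$ and choose $V_{0}\subset V$ of dimension $\operatorname{rank}K(x)$ on which $K(x)$ is positive definite. Then $K$ is positive definite on $V_{0}$ in a neighborhood of $x$. So every nonzero element of $\cP_{n}\otimes V_{0}$ has positive norm, and $\dim\mathcal{M}_{n}\geq\operatorname{rank}K(x)\cdot\dim\cP_{n}$. Letting $n\to\infty$ proves the lemma.

\end{document}
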